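\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks,final]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\def\k{\Bbbk}
\def\M{\mathfrak{M}}
\def\id{\mathrm{id}}

\begin{document}

\title[A Nielsen--Schreier variety without the Freiheitssatz]{A Nielsen--Schreier variety of algebras\\ without the Freiheitssatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a variety of non-associative algebras, defined by one identity, in which all subalgebras of free algebras are free, and yet both theorems of Magnus on one-relator presentations fail. In this variety, a single relation that involves two generators $x$ and $t$ can imply $x=0$, and the algebra $\langle t,z\mid t^2=t\rangle$ has unsolvable word problem. The Howson property and the amalgamation property fail as well. Thus none of these four statements is a consequence of the Nielsen--Schreier property. The construction works over every infinite field of characteristic different from two.
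\end{abstract}

\maketitle

\section{Introduction}

A variety of algebras is called Nielsen--Schreier if subalgebras of its free algebras are free. The study of such varieties has always been modelled on combinatorial group theory. Some parts of that model follow from the definition alone: for instance, Lewin \cite{Lewin} proved that, over an infinite field, automorphisms of finitely generated free algebras of any Nielsen--Schreier variety are tame. Other parts have only been established one variety at a time. The most prominent of those are the analogues of the two theorems of Magnus \cite{Magnus1,Magnus2} on groups with one defining relation. Writing $F(x_1,\ldots,x_n)$ for the free algebra, they read as follows.
\begin{itemize}
\item \emph{The Freiheitssatz.} If $f\in F(x_1,\ldots,x_n)$ is not in $F(x_1,\ldots,x_{n-1})$, then the ideal generated by $f$ has zero intersection with $F(x_1,\ldots,x_{n-1})$.
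\item \emph{The word problem} is solvable in every algebra with one defining relation.
\end{itemize}
Both statements hold for all non-associative algebras (Zhukov \cite{Zhukov}), for commutative, anticommutative and Lie algebras (Shirshov \cite{Shirshov1,Shirshov2}), and for Akivis and Sabinin algebras (Mikhalev and Shestakov \cite{MS}). Kozybaev, Makar-Limanov and Umirbaev \cite{KMU} proved them for pre-Lie algebras, and that variety too was later found to be Nielsen--Schreier \cite{DU}. We refer to \cite{Mikhalev} for a survey. Similarly, the theorem of Howson \cite{Howson} that two finitely generated subgroups of a free group have finitely generated intersection was carried over to free Lie algebras by Kukin \cite{Kukin}.

These results raise the question whether the theorems of Magnus and Howson are valid in every Nielsen--Schreier variety. It has gained in scope since Dotsenko and Umirbaev \cite{DU} found infinitely many such varieties. We do not know a place where the question is formally recorded, and we know of no earlier answer to any part of it. In this paper we answer all its parts in the negative.

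Our starting point is the recent work of Dotsenko and Zhakhayev \cite{DZ}. They split the product into its commutative part $\circ$ and its anticommutative part $\bullet$, and show that identities such as $x\bullet((x\circ x)\circ(x\circ x))=0$ define Nielsen--Schreier varieties. Their key idea is to place a variable next to the root of a monomial which cannot overlap with itself. We apply this idea to identities of the form
 \[
x_1\bullet p_1+\cdots+x_k\bullet p_k=h(x_1,\ldots,x_k).
 \]
It turns out that a suitable left hand side guarantees the Nielsen--Schreier property for an almost arbitrary right hand side. At the same time, one relation can force all the $p_i$ to vanish on certain elements. That relation then has the consequence $h=0$, which we are free to prescribe.

Several other ingredients have known sources. The requirement that every variable appear next to the root goes back to Burgin \cite{Burgin}; it is not sufficient by itself, see \cite[Sec.~2.2]{DU}. Proposition \ref{prop:criterion} combines an elementary form of the homological criterion of freeness (compare \cite[Sec.~3]{DU}) with the classical reduction to graded subalgebras \cite{Lewin}. The contractions in Proposition \ref{prop:admissible} play the role of the partial derivatives in \cite{Umirbaev,DZ}. Letting a semigroup act on an ideal with zero product is a standard way to obtain unsolvable word problems, see \cite{KS}. The only result that we use without proof is the theorem of Markov and Post \cite{Markov,Post} that there is a finitely presented semigroup with unsolvable word problem.

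\subsection*{Conventions}

The ground field $\k$ is infinite, of characteristic different from two. An algebra is a vector space $A$ with a linear map $\mu=\mu_A\colon A\otimes A\to A$, $a\otimes b\mapsto ab$. We put
 \[
a\circ b=\tfrac12(ab+ba),\qquad a\bullet b=\tfrac12(ab-ba),\qquad a\wedge b=\tfrac12(a\otimes b-b\otimes a).
 \]
We denote by $\Gamma^dA\subset A^{\otimes d}$ the space of symmetric tensors and by $\Lambda^2A\subset A\otimes A$ the space of antisymmetric ones. Graded algebras live in positive degrees, and generators of free algebras have degree one unless stated otherwise.

A \emph{polynomial} is an element of an absolutely free algebra. If a polynomial $f$ is homogeneous of degree $d_i$ in $x_i$ for $i=1,\ldots,k$, we set
 \[
D_f(A)=\Gamma^{d_1}A\otimes\cdots\otimes\Gamma^{d_k}A .
 \]
Since $\k$ is infinite, this space is spanned by the tensors $a_1^{\otimes d_1}\otimes\cdots\otimes a_k^{\otimes d_k}$. There is a unique linear map $[f]\colon D_f(A)\to A$ sending such a tensor to $f(a_1,\ldots,a_k)$; to construct it, write $f$ as a specialisation of a multilinear polynomial, and restrict the corresponding multilinear map to symmetric tensors. If $\deg f\ge2$, then $f=\mu(\tilde f)$ for a unique element $\tilde f$ of the tensor square of the absolutely free algebra, and we obtain in the same way a map $[\tilde f]\colon D_f(A)\to A\otimes A$. For graded $A$, these maps preserve degrees.

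\section{Nielsen--Schreier varieties with prescribed right hand sides}

The following polynomials will be used throughout:
\begin{gather*}
w^{[1]}=w,\qquad w^{[k+1]}=w\circ w^{[k]},\qquad v(w)=w^{[2]}\bullet w^{[3]},\\
\kappa(w,y)=v(w)\circ(w\circ y),\qquad \lambda(w,y)=w^{[2]}\bullet\kappa(w,y).
\end{gather*}
We can now state the main theorem.

\begin{theorem}\label{th:main}
There is a Nielsen--Schreier variety $\M$ of non-associative algebras, defined by one identity with integer coefficients, which has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The Freiheitssatz fails in $\M$: the element $x-\kappa(x,t)$ of $F(x,t)$ is not in $F(x)$, but the ideal it generates contains $x$.
\item The Freiheitssatz fails for the homogeneous element $v(t)-x^{[5]}$ as well. Moreover, $\M$ does not have the amalgamation property, even for amalgams of free algebras of rank one.
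\item The $\M$-algebra $\langle t,z\mid t^2=t\rangle$ has unsolvable word problem: no algorithm decides which polynomials in $t,z$ with integer coefficients vanish in it.
\item The free $\M$-algebra of rank three has two finitely generated subalgebras whose intersection is not finitely generated.
\end{enumerate}
\end{theorem}

In this section we describe a large class of Nielsen--Schreier varieties; the variety $\M$ will be selected from it in the next one. We begin with a test for freeness. Consider a variety defined by multihomogeneous identities $r_1,\ldots,r_m$ of degree at least two. For an algebra $A$, put
 \[
D(A)=\bigoplus_{j}D_{r_j}(A),\qquad \rho=\sum_j[\tilde r_j]\colon D(A)\to A\otimes A .
 \]
The algebra $A$ belongs to our variety if and only if $\rho(D(A))\subset\ker\mu_A$.

\begin{proposition}\label{prop:criterion}
For such a variety, the following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
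\item If $F$ is a free algebra, then $\ker\mu_F=\rho(D(F))$.
\item If $H$ is a graded algebra with $\ker\mu_H=\rho(D(H))$, then $H$ is freely generated by any homogeneous basis of a graded complement of $H^2$.
\item If $\ker\mu_H=\rho(D(H))$ for every graded subalgebra $H$ of every free algebra, then the variety is Nielsen--Schreier.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write $F=T/I$ with $T$ absolutely free. The ideal $I$ is generated by the values of the polynomials $r_j$, so
 \[
I=\mu_T\bigl(\rho(D(T))+I\otimes T+T\otimes I\bigr).
 \]
As $\mu_T$ is injective, any lift to $T\otimes T$ of an element of $\ker\mu_F$ lies in the sum $\rho(D(T))+I\otimes T+T\otimes I$. It remains to project to $F\otimes F$.

(b) Let $G$ be the free algebra on the chosen elements, graded by their degrees, and let $\varphi\colon G\to H$ be the natural surjection. Suppose that $g$ is a nonzero homogeneous element of $\ker\varphi$ of the least possible degree $n$. The generators are independent modulo $H^2$, so $g=\mu_G(\tau)$ with $\tau\in G\otimes G$ of degree $n$. Then
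 \[
(\varphi\otimes\varphi)(\tau)\in\ker\mu_H=\rho(D(H))=(\varphi\otimes\varphi)\bigl(\rho(D(G))\bigr).
 \]
The map $\varphi\otimes\varphi$ is injective in degree $n$, since $\varphi$ is injective in smaller degrees. Hence $\tau\in\rho(D(G))$ and $g=0$, a contradiction.

(c) Let $K$ be a subalgebra of a free algebra. The highest homogeneous components of its elements span a graded subalgebra $H$. By (b), $H$ has homogeneous free generators $\hat h_i$; choose $h_i\in K$ with highest components $\hat h_i$. Induction on the degree shows that the $h_i$ generate $K$. If they satisfied a nontrivial relation, its component of the highest weighted degree would be a nontrivial relation between the $\hat h_i$. So $K$ is free.
\end{proof}

Next, we need polynomials whose values determine their arguments. For a graded algebra $A$, consider the graded subspaces
 \[
S=A\circ A=\mu(\Gamma^2A),\qquad L=S\bullet S=\mu(\Lambda^2S).
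 \]
We call $A$ \emph{$n$-regular} if $\mu$ is injective on $\Gamma^2A\oplus\Lambda^2S$ in all degrees at most $n$, and \emph{regular} if this is so for all $n$. In an $n$-regular algebra, the following holds in degrees at most $n$:
\begin{enumerate}[label=(R\arabic*)]
\item $S\cap L=0$;
\item if $V,W$ are graded subspaces with $V\cap W=0$, then $\circ\colon V\otimes W\to A$ is injective; if in addition $V,W\subset S$, then $\bullet\colon V\otimes W\to A$ is injective.
\end{enumerate}
Here (R2) holds because symmetrisation and antisymmetrisation are both injective on $V\otimes W$.

We call a family $(f_i)$ of multihomogeneous polynomials \emph{rigid} if, for every $n$ and every $n$-regular algebra $A$, the map
 \[
\sum_i[f_i]\colon\bigoplus_iD_{f_i}(A)\to A
 \]
is injective in degrees at most $n$. A polynomial is rigid if it forms a rigid family on its own. Finally, we define
 \[
\pi_0(w,y)=\lambda(w,y),\qquad \pi_{i+1}(w,y)=\kappa(w,\pi_i(w,y)),\qquad \sigma_i(w,y)=\lambda(w,\pi_i(w,y)).
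 \]
The polynomial $\sigma_i$ has degree $16+6i$ in $w$ and degree one in $y$, and its values lie in~$L$.

\begin{proposition}\label{prop:rigid}
Rigid polynomials have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $f$ and $g$ be rigid. Suppose that $\deg_xf\le\deg_xg$ for every variable $x$, and that $\deg f<\deg g$. Then $f\circ g$ is rigid. If both $f$ and $g$ are $\circ$-products, then $f\bullet g$ is rigid too.
\item Let $(f_i(w,y))_i$ be a rigid family of polynomials of degree one in $y$, and for each $i$ let $(g_{ij})_j$ be a rigid family, which may involve $w$. Then the family $(f_i(w,g_{ij}))_{i,j}$ is rigid.
\item The polynomials $w^{[k]}$, $v$, $\kappa$, $\lambda$ are rigid, and $(\sigma_i)_{i\ge0}$ is a rigid family.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an $n$-regular algebra $A$. All assertions below concern degrees at most $n$.

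(a) The space $D_{f\circ g}(A)=D_{f\bullet g}(A)$ is a subspace of $D_f(A)\otimes D_g(A)$. Take a nonzero homogeneous element $\xi$ in it, and put $\tau=([f]\otimes[g])(\xi)$. Expand $\xi$ in tensor products of elements of a homogeneous basis of $A$. Each term consists of an $f$-part and a $g$-part. Let $\delta$ be the least degree of an $f$-part. Since $[f]$ and $[g]$ are injective and preserve degrees, $\tau$ has a nonzero component in $A_\delta\otimes A$.

Now take any term of $\xi$, and select in it, for each variable $x$, any $\deg_xf$ of the factors that correspond to $x$. By the symmetry of $\xi$, the selected factors form the $f$-part of some term, so their total degree is at least $\delta$. Every $g$-part contains such a selection and at least one more factor, so its degree exceeds $\delta$. Thus the component of $\tau$ in $A\otimes A_\delta$ is zero.

It follows that both the symmetric and the antisymmetric part of $\tau$ are nonzero. The first lies in $\Gamma^2A$, and its image under $\mu$ is $[f\circ g](\xi)$. If $f$ and $g$ are $\circ$-products, the second lies in $\Lambda^2S$, and its image is $[f\bullet g](\xi)$. By regularity, these images are nonzero.

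(b) Let $e_i=\deg_wf_i$. The map in question is the restriction to a subspace of the composite of injective maps
 \[
\bigoplus_{i,j}\Gamma^{e_i}A\otimes D_{g_{ij}}(A)\longrightarrow\bigoplus_i\Gamma^{e_i}A\otimes A\longrightarrow A.
 \]

(c) The polynomial $w$ is trivially rigid, and $w^{[2]}$ is rigid by the definition of regularity. By (a), all the $w^{[k]}$ and $v$ are rigid. Note that $v$ takes values in $L$. The map $[\kappa]$ is the composite
 \[
\Gamma^6A\otimes A\longrightarrow\Gamma^5A\otimes\Gamma^2A\xrightarrow{\ [v]\otimes\mu\ }L\otimes S\xrightarrow{\ \circ\ }A,
 \]
where the first arrow symmetrises the last two of the seven tensor factors. An element $\xi$ of the kernel of that arrow is fixed by the transposition $s=(5\,6)$ and changes sign under $s'=(6\,7)$. The relation $ss's=s'ss'$ gives $-\xi=\xi$, so $\xi=0$. The second arrow is injective, and so is the third, by (R1) and (R2). Hence $\kappa$ is rigid, and $\lambda$ is rigid by (a).

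The values of $\kappa$ lie in $S$ and those of $\lambda$ lie in $L$, so $(\lambda,\kappa)$ is a rigid family. If $(\pi_0,\ldots,\pi_i)$ is rigid, then (b) shows that
 \[
(\pi_0,\ldots,\pi_{i+1})=\bigl(\lambda(w,y),\kappa(w,\pi_0),\ldots,\kappa(w,\pi_i)\bigr)
 \]
is rigid. So $(\pi_i)_{i\ge0}$ is rigid, and by (b) so is $(\sigma_i)_{i\ge0}$.
\end{proof}

Let us call a system of multihomogeneous identities \emph{admissible} if it has the form
\begin{equation}\label{eq:admissible}
r_j=\sum_xx\bullet p_{j,x}-h_j\qquad(j=1,\ldots,m),
\end{equation}
where $x$ runs over all variables of $r_j$, and
\begin{itemize}
\item the $p_{j,x}$, for all $j$ and $x$ together, form a rigid family, and each of them is a $\bullet$-product of two $\circ$-products;
\item each $h_j$ is a linear combination of products of two monomials, both of degree at least two.
\end{itemize}
We write $P=\sum_{j,x}[p_{j,x}]$; this map takes values in $L$. Given a homogeneous basis $\mathsf{B}$ of a graded algebra $A$ and $b\in\mathsf{B}$, let $b^*$ be the corresponding coordinate function. We define the contraction
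 \[
\partial_b\colon D(A)\to\bigoplus_{j,x}D_{p_{j,x}}(A)
 \]
as follows: the $(j,x)$-component of $\partial_b\xi$ is obtained from the $j$-th component of $\xi$ by applying $b^*$ to the first tensor factor that corresponds to $x$. We say that $b$ \emph{occurs} in $\xi$ if it is a factor of some term in the expansion of $\xi$ in tensor products of elements of $\mathsf{B}$. By the symmetry of $\xi$, this happens if and only if $\partial_b\xi\ne0$.

\begin{proposition}\label{prop:admissible}
Let $F$ be a free algebra of a variety defined by an admissible system of identities. Then $F$ is regular, and $\ker\mu_H=\rho(D(H))$ for every graded subalgebra $H$ of $F$. In particular, the variety is Nielsen--Schreier.
\end{proposition}

\begin{proof}
Let $H$ be a graded subalgebra of $F$, possibly zero, and let $\mathsf{B}$ be a homogeneous basis of $F$ containing a basis of $H$. Let $\xi\in D(F)$ and $b\in\mathsf{B}\setminus H$. Suppose that all elements of $\mathsf{B}$ that occur in $\xi$ and have degree less than $\deg b$ belong to $H$. We claim that
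\begin{equation}\label{eq:contraction}
(b^*\otimes\id)\rho(\xi)=\tfrac12P(\partial_b\xi)=-(\id\otimes b^*)\rho(\xi).
\end{equation}
Indeed, $\tilde r_j$ is the sum of $\frac12\sum_xx\otimes p_{j,x}$ and of terms whose left factor is a monomial of degree at least two. The former sums contribute $\frac12P(\partial_b\xi)$ to the left hand side. Each of the other terms contributes a combination of tensors whose left factor is a product of at least two basis elements occurring in $\xi$. If the degree of this product differs from $\deg b$, then $b^*$ vanishes on it. Otherwise all its factors have degree less than $\deg b$, so the product lies in $H$, and $b^*$ vanishes on it again. This proves the first equality, and the second is proved symmetrically.

We now show by induction that $F$ is $n$-regular. For $n=1$ there is nothing to check. Suppose that $F$ is $(n-1)$-regular, and let $\tau\in\Gamma^2F\oplus\Lambda^2S$ be an element of degree $n$ with $\mu(\tau)=0$. By Proposition \ref{prop:criterion}(a), $\tau=\rho(\xi)$ for some $\xi$ of degree $n$. Assume that $\xi\ne0$, and let $b$ be a basis element of the least degree that occurs in $\xi$. Formula \eqref{eq:contraction} with $H=0$ gives
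 \[
(b^*\otimes\id-\id\otimes b^*)(\tau)=P(\partial_b\xi).
 \]
The operator on the left vanishes on $\Gamma^2F$ and maps $\Lambda^2S$ to $S$, while the right hand side lies in $L$. Both sides have degree less than $n$, so they vanish by (R1). Rigidity now implies $\partial_b\xi=0$, contrary to the choice of $b$. Hence $\xi=0$ and $\tau=0$. Thus $F$ is regular, and consequently $P$ is injective in all degrees.

Finally, let $H$ be any graded subalgebra, and let $\tau\in\ker\mu_H\subset\ker\mu_F$. Write $\tau=\rho(\xi'+\xi)$, where $\xi'\in D(H)$, and every term of $\xi\in D(F)$ has a factor from $\mathsf{B}\setminus H$. Then $\rho(\xi)\in H\otimes H$. If $\xi\ne0$, let $b$ be an element of $\mathsf{B}\setminus H$ of the least degree that occurs in $\xi$. By \eqref{eq:contraction},
 \[
P(\partial_b\xi)=2(b^*\otimes\id)\rho(\xi)=0,
 \]
so $\partial_b\xi=0$, a contradiction. Therefore $\tau=\rho(\xi')\in\rho(D(H))$. The last assertion follows from Proposition \ref{prop:criterion}(c).
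\end{proof}

\section{Relations and subalgebras in the variety \texorpdfstring{$\M$}{M}}

To define $\M$, we prepare several polynomials. Throughout, $N$ is a sufficiently large integer, and $k\ge0$.

First, let
\begin{align*}
\nu_1&=w^{[2]}\bullet(w\circ\kappa(w,y)), & g_0&=w, & g_{k+1}&=v(w)\circ(g_k\circ y),\\
\nu_2&=(v(w)\circ y^{[2]})\bullet(y^{[5]}\circ y^{[2]}), & g'_0&=y^{[N]}, & g'_{k+1}&=v(w)\circ g'_k .
\end{align*}
The polynomial $\nu_1$ is rigid by Proposition \ref{prop:rigid}(a). The polynomial $\nu_2$ is rigid as well. Indeed, its first factor is rigid by (R1) and (R2), with values in $L\circ S$, and its second factor is rigid by Proposition \ref{prop:rigid}(a), with values in $S\circ S$. These two subspaces of $S$ have zero intersection, since $L\cap S=0$ and $\mu$ is injective on symmetric tensors. So (R2) applies.

Second, fix a semigroup
 \[
G=\langle a_1,\ldots,a_l\mid U_1=V_1,\ldots,U_m=V_m\rangle
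 \]
with unsolvable word problem; all words here are nonempty. For a word $U$ in the letters $a_i$, let $\hat U$ be the word in two letters $\alpha,\beta$ obtained by the substitution $a_i\mapsto\beta\alpha^i\beta$. For $C=\hat U$ of length $|C|<N$, we define a polynomial $C_N(w,y)$ by applying to $y$ the letters of $C$, from right to left, as follows. The letter $\alpha$ acts as $w\circ(-)$ and the letter $\beta$ acts as $w\bullet(-)$, except that the leftmost letter $\beta$ acts as $w^{[N-|C|+1]}\bullet(-)$. Thus $C_N$ has degree $N$ in $w$.

Third, consider the following polynomials in $y$ and $z$:
 \[
e_y=z\circ\kappa(y,z),\qquad e_z=y\circ\kappa(y,z),\qquad e_w=y\circ e_y .
 \]
They are rigid by Proposition \ref{prop:rigid}(a), and their bidegrees are $(6,2)$, $(7,1)$, and $(7,2)$ respectively.

The variety $\M$ is defined by $m+3$ identities of the form \eqref{eq:admissible}. The table below lists, for each identity, its degrees in $w,y,z$, the polynomial $h$, and a polynomial attached to each of its variables, which we call the \emph{core}.
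 \[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{identity}&\text{degrees}&h&\text{cores}\\ \hline
(\mathrm{A})&(5N+1,N,0)&g_N&\nu_1\text{ for both }w\text{ and }y\\
(\mathrm{B})&(5N,N,0)&g'_N&\nu_2\text{ for both }w\text{ and }y\\
(\mathrm{C}_j),\ 1\le j\le m&(N,1,0)&(\hat U_j)_N-(\hat V_j)_N&\kappa(w,y)\text{ for }w,\ \ w^{[2]}\text{ for }y\\
(\mathrm{D})&(N,7,2)&0&\kappa(w,e_x)\text{ for }x=w,y,z
\end{array}
 \]
The polynomials $p_{j,x}$ are made from the cores. Number the $2m+7$ pairs consisting of an identity and one of its variables by $0,1,\ldots,2m+6$. If the pair $(r,x)$ has the number $i$, we put
 \[
p_{r,x}=\sigma_i(w,q_{r,x}).
 \]
Here $q_{r,x}$ is obtained from the core by successive $\circ$-multiplications by variables that occur in that core, chosen so that $x\bullet p_{r,x}$ has the degrees listed in the table. This is possible once $N$ is large enough. For $(\mathrm{C}_j)$ and $(\mathrm{D})$, the degrees in $y$ and $z$ are already correct, so one only multiplies by $w$.

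All cores are rigid of degree at least two, so all the $q_{r,x}$ are rigid by Proposition \ref{prop:rigid}(a). By parts (b) and (c) of the same proposition, the $p_{r,x}$ form a rigid family. Each $h$ is a combination of products of two monomials of degree at least two. Hence our system of identities is admissible. Note also that $p_{r,x}$ vanishes on any elements on which its core vanishes. From now on, free algebras are those of $\M$.

\begin{proposition}\label{prop:Freiheit}
The ideal of $F(x,t)$ generated by $x-\kappa(x,t)$ contains $x$. The ideal generated by $v(t)-x^{[5]}$ contains a nonzero element of $F(x)$.
\end{proposition}

\begin{proof}
In the quotient by the first ideal we have $\kappa(x,t)=x$. Therefore
 \[
\nu_1(x,t)=x^{[2]}\bullet(x\circ x)=0,
 \]
and the identity $(\mathrm{A})$, evaluated at $w=x$, $y=t$, gives $g_N(x,t)=0$. On the other hand, $g_k(x,t)=x$ implies $g_{k+1}(x,t)=\kappa(x,t)=x$. So $g_N(x,t)=x$, and $x=0$.

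In the quotient by the second ideal we have $v(t)=x^{[5]}$, and hence $\nu_2(t,x)=0$. The identity $(\mathrm{B})$, evaluated at $w=t$, $y=x$, gives
 \[
0=g'_N(t,x)=x^{[5]}\circ\bigl(x^{[5]}\circ\cdots(x^{[5]}\circ x^{[N]})\cdots\bigr).
 \]
The last expression is nonzero in $F(x)$. Indeed, this algebra is regular by Proposition \ref{prop:admissible}, so the $\circ$-product of two of its nonzero elements is nonzero.
\end{proof}

We turn to the word problem. In the algebra $Q=\langle t,z\mid t^2=t\rangle$ of the variety $\M$, let $\alpha$ act as $t\circ(-)$ and let $\beta$ act as $t\bullet(-)$.

\begin{proposition}\label{prop:word}
Two words $U$ and $V$ are equal in $G$ if and only if $\hat Uz=\hat Vz$ in~$Q$.
\end{proposition}

\begin{proof}
Let $M$ be the monoid $\langle\alpha,\beta\mid\hat U_j=\hat V_j,\ 1\le j\le m\rangle$. Consider an occurrence of $\hat U_j$ or $\hat V_j$ in a word $\hat W$. Each block of letters $\alpha$ of that occurrence is surrounded by letters $\beta$, and so is a maximal block of $\hat W$. Hence the occurrence consists of whole code words $\beta\alpha^i\beta$ of $\hat W$. It follows that $U=V$ in $G$ if and only if $\hat U=\hat V$ in $M$.

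In $Q$, we have $t^{[k]}=t$ for all $k\ge1$, so $v(t)=t\bullet t=0$ and $\sigma_i(t,-)=0$. The identity $(\mathrm{C}_j)$, evaluated at $w=t$, therefore says that $\hat U_j$ and $\hat V_j$ act on $Q$ in the same way. This proves the ``only if'' part.

For the converse, let $J=\k M$ be the monoid algebra, regarded as a vector space with the left action of $M$. Define an algebra $Q'=\k t\oplus J$ by
 \[
t\circ t=t,\qquad t\circ u=\alpha u,\qquad t\bullet u=\beta u,\qquad u\circ u'=u\bullet u'=0\qquad(u,u'\in J).
 \]
We check that $Q'$ belongs to $\M$. The subspace $J$ is an ideal with zero product, and $\bullet$ vanishes on $Q'/J$. So $v(w)\in J$ for all $w\in Q'$. Consequently, $\kappa(w,-)$ and $\lambda(w,-)$ map $Q'$ to $J$ and vanish on $J$, and all the $\sigma_i$ vanish on $Q'$. Likewise, $g_1$ and $g'_1$ take values in $J$, so that $g_k$ and $g'_k$ vanish on $Q'$ for $k\ge2$. Thus $(\mathrm{A})$, $(\mathrm{B})$ and $(\mathrm{D})$ hold in $Q'$.

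It remains to check that the polynomial $h$ of $(\mathrm{C}_j)$ vanishes. Let $w=\gamma t+u$ and $y=\gamma't+u'$, where $\gamma,\gamma'\in\k$ and $u,u'\in J$. The rightmost letter of a word $C=\hat W$ is $\beta$, and it produces the element
 \[
w\bullet y=\beta(\gamma u'-\gamma'u)\in J.
 \]
Multiplication of an element of $J$ by $w^{[k]}$ depends only on the class $\gamma^kt$ of $w^{[k]}$ modulo $J$. Therefore
 \[
C_N(w,y)=\gamma^{N-1}\,C\,(\gamma u'-\gamma'u).
 \]
This depends only on the image of $C$ in $M$, so $(\mathrm{C}_j)$ holds in $Q'$.

We obtain a homomorphism $Q\to Q'$ with $t\mapsto t$ and $z\mapsto1\in M$. It sends $\hat Uz$ to $\hat U\in M$. So $\hat Uz=\hat Vz$ implies $\hat U=\hat V$ in $M$, and then $U=V$ in $G$.
\end{proof}

The last identity is responsible for the failure of the Howson property.

\begin{proposition}\label{prop:Howson}
In $F=F(x_1,x_2,x_3)$, consider the set
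 \[
E=\{x_3,\ e_w(x_1,x_2),\ e_y(x_1,x_2),\ e_z(x_1,x_2)\}.
 \]
Let $H$ be the subalgebra generated by $E$ and $x_1$, and let $K$ be the subalgebra generated by $E$ and $x_2$. Then $I=H\cap K$ is not finitely generated.
\end{proposition}

\begin{proof}
The three subalgebras are graded. In degree one, $H$ is spanned by $x_1,x_3$, the subalgebra $K$ by $x_2,x_3$, and $I$ by $x_3$. Let $p_w,p_y,p_z$ be the polynomials of the identity $(\mathrm{D})$. Each $p_x$ is a polynomial in $w$ and $e_x$, so $p_x(s,x_1,x_2)\in I$ for all $s\in I$. Evaluating $(\mathrm{D})$ at $(w,y,z)=(s,x_1,x_2)$, we see that the element
 \[
\theta(s):=x_1\bullet p_y(s,x_1,x_2)=-x_2\bullet p_z(s,x_1,x_2)-s\bullet p_w(s,x_1,x_2)
 \]
lies both in $H$ and in $K$.

We claim that $\theta(s)\notin I^2$ for every nonzero homogeneous $s\in I$. Suppose that $\theta(s)=\mu(\tau)$ with $\tau\in I\otimes I$. Then $x_1\wedge p_y(s,x_1,x_2)-\tau$ belongs to $\ker\mu_H$. By Proposition \ref{prop:admissible}, it equals $\rho(\xi)$ for some $\xi\in D(H)$. Choose a homogeneous basis of $F$ containing $x_1,x_2,x_3$. Since $x_1$ has degree one, formula \eqref{eq:contraction} applies to $b=x_1$ and the zero subalgebra. As $x_1^*$ vanishes on $I$, it gives
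 \[
P(\partial_{x_1}\xi)=p_y(s,x_1,x_2).
 \]
The map $P$ is injective, so $\partial_{x_1}\xi$ is the tensor $s^{\otimes N}\otimes x_1^{\otimes6}\otimes x_2^{\otimes2}$ in the summand $D_{p_y}(F)$. But all components of $\partial_{x_1}\xi$ lie in tensor powers of $H$, whereas $x_2\notin H$. This contradiction proves the claim.

The elements $\theta(x_3),\theta(\theta(x_3)),\ldots$ are thus homogeneous elements of $I\setminus I^2$ of increasing degrees. So $I/I^2$ is infinite-dimensional, and $I$ is not finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The variety $\M$ is Nielsen--Schreier by Proposition \ref{prop:admissible}. Write its defining identities in pairwise disjoint sets of variables, add them up, and multiply by a suitable power of two. The result is one identity with integer coefficients. It defines $\M$, since each summand is recovered by setting the other variables equal to zero.

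The free algebras of $\M$ are multigraded and regular, and $\kappa$ and $v$ are rigid. Hence $\kappa(x,t)\ne0$ and $v(t)\ne0$, so neither of the two relators in (i) and (ii) belongs to $F(x)$. Assertion (i) and the first part of (ii) now follow from Proposition~\ref{prop:Freiheit}.

By Propositions \ref{prop:admissible} and \ref{prop:criterion}(b), the elements $v(t)\in F(t)$ and $x^{[5]}\in F(x)$ freely generate subalgebras of rank one, which we may therefore identify. Suppose that homomorphisms from $F(t)$ and $F(x)$ to an algebra of $\M$ agree on this common subalgebra. By Proposition \ref{prop:Freiheit}, the second of them is not injective. So this amalgam does not embed in any algebra of $\M$, which completes the proof of (ii).

A power of two times $\hat Uz-\hat Vz$ is a polynomial with integer coefficients that can be computed from $U$ and $V$. So (iii) follows from Proposition \ref{prop:word} and the choice of $G$. Finally, (iv) is Proposition \ref{prop:Howson}.
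\end{proof}

\section{Conclusion}

The relators in Theorem \ref{th:main} leave little room for weaker general statements. The relator in (i) is linear in $t$, and the one in (ii) is homogeneous. The relator in (iii) has degree two, which is the least possible: a homogeneous relator with integer coefficients, in particular a linear one, defines a graded algebra whose word problem reduces to finite-dimensional linear algebra. Any extension of the theorems of Magnus or Howson to a class of Nielsen--Schreier varieties must therefore rely on further information about the identities.

The identities that we used have large degrees and involve several variables. Our construction does not decide whether the Freiheitssatz holds in all Nielsen--Schreier varieties defined by identities of degree three, or by identities in one variable, such as $xx^2=0$ from \cite{Umirbaev} and $x(x^2)^2=(x^2)^2x$ from \cite{DZ}. These seem to be the natural classes in which to look for a positive result.

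\end{document}
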